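\documentclass{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\A{{\mathbf A}}
\def\Gm{{\mathbf G}_m}
\def\R{{\mathfrak R}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\der{\mathrm{der}}
\def\LL{{\mathcal L}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\title[Cyclic covers and Tate classes]
{Cyclic covers in positive characteristic, their jacobians and Tate classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $K$ be a finitely generated field of characteristic $\ell>0$, with algebraic closure $K_a$ and absolute Galois group $\Gal(K)$. Let $r\ne\ell$ be a prime. The {\sl Tate conjecture} for a smooth projective variety $Y$ over $K$ says that for every $i$ the space
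$$H^{2i}(Y_{K_a},\Q_r(i))^{\Gal(K)}$$
is spanned by classes of algebraic cycles.

Fix an odd prime $p$. Let $f(x)\in K[x]$ be a separable polynomial of degree $n$. A {\sl cyclic cover attached to $f$} will mean the smooth projective model $C$ of the curve
\begin{align*}
y^p&=f(x) &&\text{if }\ell\ne p,\\
y^p-y&=g(x)/f(x) &&\text{if }\ell=p,
\end{align*}
where $g(x)\in K[x]$ is any polynomial of degree at most $n$ that is prime to $f$. We write $J(C)$ for the jacobian of $C$.

Zarhin \cite{Z1} showed that in characteristic zero a large Galois group of $f$ restricts the endomorphisms of $J(C)$. He deduced the Hodge conjecture, and the Tate conjecture over number fields, for the self-products of $J(C)$ when $p=3$ and $3\nmid n-1$. We prove the following theorem in positive characteristic.

\begin{thm}\label{main}
Let $C_1,\dots,C_k$ be cyclic covers attached to polynomials $f_i\in K[x]$ of degrees $n_i\ge 11$. Assume that the Galois group of each $f_i$ is the symmetric or the alternating group on its roots. Assume also that one of the following conditions holds.
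\begin{enumerate}
\item[(a)] $\ell=p$, and no $n_i$ is divisible by $p$.
\item[(b)] $\ell\neq p$, and $\ell$ has even order in $\F_p^*$.
\item[(c)] $\ell\equiv 1 \pmod p$.
\item[(d)] $\ell\ne p$, and each $n_i$ is at least $p$ and either is divisible by $p$ or has even order in $\F_p^*$.
\end{enumerate}
Then the Tate conjecture holds, in all codimensions and for all $r\ne \ell$, for every product of copies of the curves $C_i$ and the jacobians $J(C_i)$.
\end{thm}

The splitting fields of the $f_i$ may be related in any way, and nothing is assumed about the degenerations of the $C_i$. If $p$ is a Fermat prime then $\F_p^*$ is a $2$-group, so that every $\ell\ne p$ satisfies (b) or (c).

\begin{cor}\label{fermat}
Let $p$ be a Fermat prime, for instance $p=3$. Over every finitely generated field of positive characteristic other than $p$, the Tate conjecture holds for all products of jacobians of curves $y^p=f(x)$ with $\deg(f)\ge 11$ and with symmetric or alternating Galois group.
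\end{cor}

\begin{ex}\label{exotic}
Let $n\ge 11$, $\ell\nmid 6n(n-1)$ and $K=\F_\ell(t)$. The polynomial $x^n-x-t$ has Galois group $\Sn$ (\cite{Serre}, \S4.4). Hence the Tate conjecture holds for all self-products of the jacobian $J$ of $y^3=x^n-x-t$. If $\ell\equiv2\pmod 3$ and $n$ is prime to $6$, then $J$ itself carries Tate classes that are not linear combinations of products of divisor classes (Remark \ref{exoticproof}).
\end{ex}

\begin{rems}\label{history}
\begin{enumerate}
\item[(i)] In characteristic zero the results of \cite{Z1} were extended by Zarhin \cite{Z2}, Xue and Zarhin \cite{XZ}, Xue \cite{Xue} and Garnek \cite{Garnek}. Tate classes on hyperelliptic jacobians are treated in \cite{Z3}. For $\ell\ne p$, endomorphisms of ordinary $J(C)$ are studied in \cite{Z4}.

The Tate conjecture for abelian varieties over finite fields has been announced in \cite{OAI}, and Broe and Jiang \cite{BJ} prove it for abelian fourfolds over finitely generated fields. We use neither result. Our fields are necessarily infinite, and our jacobians have arbitrarily large dimension. We have not examined the recent preprint \cite{Sun} on the Tate conjecture in positive characteristic, and nothing here depends on it.

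\item[(ii)] The argument of \cite{Z1} shows that $J(C)$ is as general as possible, by means of the action of the covering group on differentials. This step has no counterpart in characteristic $\ell$. Instead we show that the monodromy belongs to a short list, and we construct enough cycles for every entry of the list.

The first part rests on Zarhin's idea of reducing modulo $1-\zeta_p$, applied to Lie algebras as in \cite{Z3}. When $\ell=p$ this sees only half of the cohomology, and we recover the rest from crystalline monodromy, a tool used also in \cite{BJ}. The cycles come from symmetric powers of the line. This construction follows Deligne \cite{DelLetter} and Schoen \cite{Schoen}; see also Patel and Zhang \cite{PZ}.

\item[(iii)] Theorem \ref{main} does not settle all cases. It omits $n\le 10$, the case $\ell=p\mid n$, and the primes $\ell$ of odd order greater than $1$ in $\F_p^*$ when (d) fails. In the last case we cannot exclude that two eigenspaces of $H^1(C)$ differ by a constant character of infinite order, and we have no cycle that would account for such a relation. We also do not determine $\End(J(C))$.
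\end{enumerate}
\end{rems}

\section{Permutation modules and linear groups}

From now on, until the proof of Theorem \ref{main}, we assume that
$$n\ge 10,\qquad p\nmid n,\qquad m=n-1 .$$
Let $B$ be a set with $n$ elements and let $Q$ be the space of functions $B\to\F_p$ whose values add up to $0$. It is an absolutely simple $\An$-module of dimension $m$ (\cite{Z1}, \S2), with a nondegenerate invariant symmetric bilinear form.

\begin{lem}\label{wedge}
The $\An$-module $\wedge^2Q$ is simple.
\end{lem}

\begin{proof}
We view $\wedge^2Q$ as the space of skew-symmetric matrices $(w_{ab})_{a,b\in B}$ with zero row sums. It is spanned by the triangles
$$\Delta_{abc}=e_a\wedge e_b+e_b\wedge e_c+e_c\wedge e_a,$$
which $\An$ permutes transitively. Let $w\ne0$ belong to a submodule. Since
$$\sum_c(w_{ab}+w_{bc}+w_{ca})=nw_{ab},$$
there are distinct $a,b,c$ with $\kappa=w_{ab}+w_{bc}+w_{ca}\ne0$.

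Average $w$ over the Klein four-group acting on four other letters. The resulting matrix $w'$ has the same $\kappa$. Its entries between the four letters vanish, and its entries between one of them and an outside letter do not depend on the former. So $w'$ is fixed by a transposition of two of the four letters. Therefore the submodule contains $\sigma w'$ for every permutation $\sigma$ of $\{a,b,c\}$, even or odd. Hence it contains $\sum_\sigma \mathrm{sgn}(\sigma)\sigma w'=2\kappa\Delta_{abc}$.
\end{proof}

\begin{defn}
Let $V$ be a vector space over an algebraically closed field of characteristic zero and let $H\subset\GL(V)$ be a connected reductive group. We call $V$ {\sl scalar} if $H$ consists of scalars. We call $V$ {\sl classical} if either $\dim V\ge 9$ and $H^{\der}$ is one of $\SL(V),\SO(V),\Sp(V)$, or $\dim V=2$ and $H^{\der}=\SL(V)$. For a semisimple representation of a profinite group these terms refer to the identity component of the Zariski closure of the image.
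\end{defn}

\begin{lem}\label{dimension}
Let $H^{\der}$ be almost simple of dimension at least $m(m-1)/2$. If $V$ is irreducible of dimension $m$ or $2m$, then $V$ is classical.
\end{lem}

\begin{proof}
Recall that $m\ge9$. We compare $2m$ with the dimensions of the nontrivial irreducible representations other than the standard one and its dual.

For $\mathfrak{sl}_N$ we have $m(m-1)\le 2N^2-2$, hence $N\ge7$ and $2m<N(N-1)/2$. For $\mathfrak{sp}_N$ we have $m\le N+1$, hence $N\ge8$ and $2m<N(N-1)/2-1$. In both cases the right-hand side is the least such dimension. For $\mathfrak{so}_N$ we have $m\le N$, and the least such dimension is the smaller of $N(N-1)/2$ and $2^{[(N-1)/2]}$. This leaves only the spin representations for $N=9,10$, whose dimension $16$ is then neither $m$ nor $2m$.

The group $G_2$ is too small. For $F_4,E_6,E_7,E_8$ we have $2m\le 20,26,32,44$, while their least representations have dimensions $26,27,56,248$.
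\end{proof}

Let $\zeta$ be a primitive $p$th root of unity, $O=\Z_p[\zeta]$ and $\lambda=1-\zeta$.

\begin{thm}\label{lift}
Let $T$ be a free $O$-module with $T/\lambda T=Q$. Let $\Gamma\subset\GL(T)$ be a closed subgroup whose image in $\GL(Q)$ is $\An$. Put $V=T\otimes_O\bar\Q_p$.
\begin{enumerate}
\item[(i)] $V$ is irreducible, and is either scalar or classical.
\item[(ii)] If $\Gamma$ is finite, then it is the product of a group of scalars and a copy of $\An$, and $V$ is irreducible and self-dual under the latter.
\end{enumerate}
\end{thm}

\begin{proof}
The irreducibility of $V$ follows from that of $Q$. Let $H$ be the identity component of the Zariski closure of $\Gamma\cdot\Q_p(\zeta)^*$; it is reductive. Intersect its Lie algebra with $\End_O(T)$ and reduce modulo $\lambda$. We obtain an $\An$-stable Lie subalgebra $\mathfrak h\subset\End(Q)$ of dimension $\dim H$, which contains the scalars. The module $\End(Q)$ is the direct sum of the space of symmetric operators and the space $\wedge^2Q$ of skew-symmetric ones.

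{\bf Step 1.} Suppose that $\mathfrak h$ consists of symmetric operators. Their commutators are skew-symmetric, so $\mathfrak h$ is commutative. It has at least one and at most $m$ joint eigenspaces in $Q\otimes\bar\F_p$. The group $\An$ acts trivially on every set with fewer than $n$ elements, so it preserves each of them. Hence $\mathfrak h$ consists of scalars, $\dim H=1$, and $V$ is scalar.

{\bf Step 2.} Otherwise $\mathfrak h$ maps onto $\wedge^2Q$ by Lemma \ref{wedge}, and so $\dim H>m(m-1)/2$. The group $\Gamma$ permutes the isotypic components of the $H$-module $V$ transitively. If there are $c$ of them then $\dim H\le m^2/c$, whence $c\le2$. But $\Gamma$ is an extension of $\An$ by a pro-$p$ group, so it has no open subgroup of index $2$. Thus $V$ is isotypic. It is irreducible under $H$, since otherwise $\dim H\le m^2/4$. Now $\dim H^{\der}\ge m(m-1)/2$. A semisimple group that preserves a nontrivial tensor decomposition of $V$ has dimension at most $m^2/4+2$. So $H^{\der}$ is almost simple, and Lemma \ref{dimension} proves (i).

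{\bf Step 3.} Let $\Gamma$ be finite and let $N$ be the kernel of $\Gamma\to\An$. The congruence subgroup of level $\lambda^2$ has no torsion, so $N$ embeds in the additive group $\End(Q)$ and is abelian. Its eigenspaces in $V$ are permuted by $\An$, and as in Step 1 there is only one. So $N$ is a $p$-group of scalars. The Schur multiplier of $\An$ has order $2$, hence $\Gamma=N\times\An$. The only irreducible representation of $\An$ of degree $n-1$ is the standard one, which is self-dual.
\end{proof}

\section{Cyclic covers and monodromy}\label{mono}

Let $C$ be a cyclic cover attached to $f$, let $J=J(C)$, and let $\R$ be the set of roots of $f$. We assume that the Galois group of $f$ contains $\An$. After an abelian extension of $K$ it equals $\An$, and $K$ contains the $p$th roots of unity. The {\sl geometric Galois group} $\Gal(K\bar\F_\ell)$ then maps onto $\An$ as well.

Let $\delta$ generate the Galois group of $C\to\P^1$. It generates a subring $\Z[\zeta]$ of $\End(J)$. Put $\Omega=\bar\Q_r$ and fix an embedding $\bar\Q\subset\Omega$. Cohomology is taken over $K_a$ with coefficients in $\Omega$. We have
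$$H^1(C)=\bigoplus_{\chi\ne1}V_\chi,$$
where $V_\chi=V_\chi(C)$ is the eigenspace for the character $\chi$ of $\langle\delta\rangle$. The cup product puts $V_\chi$ and $V_{\bar\chi}$ in duality. By Hurwitz's formula, $\dim V_\chi=m$ if $\ell\ne p$ and $\dim V_\chi=2m$ if $\ell=p$. In the second case $J$ is ordinary, by the Deuring--Shafarevich formula.

\begin{lem}\label{torsion}
The Tate module $T=\varprojlim J(K_a)[p^i]$ is free of rank $m$ over $O$. The Galois module $T/\lambda T$ is the module $Q$ for $B=\R$.
\end{lem}

\begin{proof}
In both cases $T$ is free of rank $(p-1)m$ over $\Z_p$, and $T/\lambda T$ is isomorphic to the group $J(K_a)^\delta$ of fixed points. For $\ell\ne p$ see \cite{PS}, \S6. Let $\ell=p$, and let $P_a$ be the point of $C$ above $a\in\R$. The divisors $\sum c_aP_a$ of degree zero define an equivariant map $Q\to J(K_a)^\delta$. If such a divisor equals $\mathrm{div}(u)$, then $\delta^*u/u$ is a constant with $p$th power $1$, so $u\in K_a(x)$ and $p$ divides every $c_a$. Hence the map is injective, and both groups have order $p^m$.
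\end{proof}

Spread $C$ out to a family of covers of the same kind over a smooth geometrically connected variety $X/\F_q$ with function field $K$. The characteristic polynomials of the Frobenius elements on $V_\chi$ have coefficients in $\Z[\zeta]$ and do not depend on $r$. They are also those of the $\chi$-part of the Dieudonn\'e isocrystal of $J$, which is overconvergent \cite{Etesse}. We use the following known results.

\begin{enumerate}
\item[(A)] (Tate, Zarhin, Mori; \cite{MB}, Ch. XII.) The first cohomology of a curve over $K$ is a semisimple Galois module. For curves $Y,Y'$, the classes in $H^1(Y)\otimes H^1(Y')(1)$ fixed by an open subgroup of $\Gal(K)$ are spanned by divisor classes.
\item[(B)] (\cite{Weil2}, 1.3.9 and 3.4.1.) The identity component of the Zariski closure of the geometric Galois group is semisimple. Hence it is the derived group of the identity component of the Zariski closure of $\Gal(K)$.
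\item[(C)] (Chin, D'Addezio; \cite{DA}, Th. 1.2.1.) In a compatible system of semisimple lisse sheaves and overconvergent $F$-isocrystals on $X$, the identity components of the monodromy groups, with their tautological representations, all come from one split group and one representation over a number field.
\item[(D)] (Serre; see \cite{DA}, \S4.2.) For the system $V_\chi$ there is a closed point of $X$ at which a power of Frobenius generates a Zariski dense subgroup of a maximal torus of the monodromy group.
\end{enumerate}
By (C), the type of the connected monodromy group of $V_\chi$ and of its representation depends neither on $r$ nor on $\chi$.

\begin{thm}\label{list}
\begin{enumerate}
\item[(i)] If $\ell\ne p$, then $V_\chi$ is scalar or classical.
\item[(ii)] If $\ell=p$, then either $V_\chi$ is classical, or over a finite extension of $K$ we have $V_\chi\cong W^m$ with $W$ classical of dimension $2$.
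\end{enumerate}
\end{thm}

\begin{proof}
For (i), take $r=p$ and apply Lemma \ref{torsion} and Theorem \ref{lift}.

Let $\ell=p$. By the same results, the $p-1$ conjugate representations obtained from $T$ over $\bar\Q_p$ are all scalar or all classical. From now on we may enlarge $K$ freely. At a closed point $x$ with $q_x$ elements in its residue field, the Frobenius eigenvalues on $V_\chi$ are the $m$ eigenvalues on one of these conjugates, which are $p$-adic units, and the numbers $q_x/u$, where $u$ runs through the eigenvalues on another conjugate.

{\bf Step 1.} Suppose that $T$ is scalar. We may assume that $\Gal(K)$ acts on it by scalars. By Chebotarev's theorem, a maximal torus of the connected monodromy group $H$ of $V_\chi$ has exactly two weights, each of multiplicity $m$. Every root of $H$ must be a difference of these weights. So either $H$ is a torus, or $H^{\der}=\SL_2$ and $V_\chi\cong W^m$.

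If $H$ is a torus, then $J$ is of CM-type by (A). By Grothendieck's theorem \cite{Oort} it is isogenous over $K_a$ to an abelian variety defined over $\bar\F_p$. That variety is ordinary, so all its finite subgroup schemes are defined over $\bar\F_p$. Hence so is $J$, with its polarization. By Torelli's theorem the pair $(C,\delta)$ is defined over $\bar\F_p$, and the cross-ratio of four roots $a_1,\dots,a_4$ lies in $\bar\F_p$. But the geometric Galois group contains an element that fixes $a_1,a_2,a_3$ and moves $a_4$. Thus $H$ is not a torus.

{\bf Step 2.} Suppose that $T$ is classical. Let $M$ be the semisimplification of the $\chi$-part of the overconvergent isocrystal, with coefficients in $\bar\Q_p$. Let $V$ be its fibre at a point $x$ as in (D), and let $H\subset\GL(V)$ be its connected monodromy group. By (C) it suffices to prove that $V$ is classical.

As a convergent $F$-isocrystal, $M$ has a slope filtration, and unit-root $F$-isocrystals are equivalent to $p$-adic representations of $\pi_1(X)$ (\cite{Ked}, \S\S3--4). Comparison of Frobenius eigenvalues shows that the two graded pieces correspond, up to duality and twist, to conjugates of $T$. The connected monodromy group $P$ of the convergent object is a subgroup of $H$. It preserves the slope zero part $V^0\subset V$, and both $V^0$ and $V/V^0$ are classical for its action. In particular
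$$\dim H^{\der}\ge m(m-1)/2,\qquad \mathrm{rank}(H)\ge4 .$$

The maximal torus $S$ given by Frobenius at $x$ lies in $P$. Its character group is the group generated by the Frobenius eigenvalues, modulo roots of unity. Each $p$-adic valuation $v$ of $\bar\Q$ with $v(q_x)=1$ defines a cocharacter $\mu_v$ of $S$, with weights $0$ and $1$ on $V$. One of these cocharacters, say $\mu$, has $V^0$ as its space of weight $0$. By Kronecker's theorem,
\begin{equation}\label{kron}
\text{a character of $S$ that is killed by every $\mu_v$ is trivial.}
\end{equation}
The group $\Gal(\bar\Q/\Q(\zeta))$ acts on the characters of $S$ and preserves the weights of $V$ with their multiplicities. It permutes the $\mu_v$ transitively, because $\Q(\zeta)$ has only one place above $p$.

{\bf Step 3.} The $H$-module $V$ is irreducible. Otherwise it has two constituents of dimension $m$, on which $\mu$ has weights $0$ and $1$. By (C) and (A), the centralizer $L$ of $\delta$ in $\End(J)\otimes\Q$ is then a semisimple $\Q(\zeta)$-algebra of dimension $2$. The two primitive idempotents of $L\otimes_{\Q(\zeta)}\bar\Q$ cut out these constituents. They are permuted by $\Gal(\bar\Q/\Q(\zeta))$, and therefore so are the two corresponding sets of Frobenius eigenvalues. Hence every $\mu_v$ is constant on each set. By \eqref{kron}, $S$ has rank at most $2$, which is a contradiction.

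{\bf Step 4.} The group $H^{\der}$ is almost simple. Suppose not. Since $\mu$ has two weights, it is noncentral in exactly one simple factor. Write $V=V_1\otimes V_2$, with this factor acting on $V_1$ and the others on $V_2$. Then $V^0=V_1^0\otimes V_2$, and $P$ preserves this tensor decomposition. As $V^0$ is classical for $P$, we get $\dim V_1^0=1$. So $\dim V_1=2$, and $V_2$ is classical of dimension $m$.

Let $\beta$ be a root of the first factor. It occurs $m$ times as a difference of two weights of $V$, while a nonzero character other than $\pm\beta$ occurs at most $4$ times. So the Galois group preserves $\{\pm\beta\}$, and $\langle\mu_v,\beta\rangle=\pm1$ for all $v$. Since $\mu_v$ has only two weights, it kills the roots of all other factors. This contradicts \eqref{kron}.

Now Lemma \ref{dimension} shows that $V$ is classical.
\end{proof}

\section{Determinants and algebraic cycles}

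In this section we work over $K_a$ and omit Tate twists. By the K\"unneth formula, a tensor product of subspaces of the first cohomology groups of curves lies in the cohomology of the product of these curves. We call a line in it {\sl algebraic} if it lies in the $\Omega$-span of cycle classes. For $W$ of dimension $N$, we write $\det W$ for the line of skew-symmetric tensors in $W^{\otimes N}$.

If $\ell\ne p$, let $D$ be the smooth projective curve $w^\ell-w=z^p$. It is a Galois cover of the line with coordinate $u=z^p$, with group $\mu_p\times\F_\ell$. The space $H^1(D)$ is the sum of one-dimensional eigenspaces $G_{\chi,\psi}$, where $\chi$ and $\psi$ are nontrivial characters of $\mu_p$ and $\F_\ell$.

\begin{thm}\label{det}
\begin{enumerate}
\item[(i)] If $\ell=p$, then $\det V_\chi\subset H^{2m}(C^{2m})$ is algebraic.
\item[(ii)] If $\ell\ne p$, then the line
$$\det V_\chi\otimes G_{\bar\chi,\psi}^{\otimes n}\otimes G_{\chi^n,\psi}\subset H^{2n}(C^m\times D^{n+1})$$
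is algebraic.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y$ be the product in question, of dimension $2d$. Let $Y^\circ$ be the product of the same curves with the ramification points removed. The product of the covering groups acts on our line by a character $\theta$. Each component of $\theta$ is nontrivial on the stabilizer of each removed point, so restriction identifies the $\theta$-eigenspaces of $H^{2d}(Y)$ and $H^{2d}(Y^\circ)$. Because $H^1$ has odd degree, our line is exactly the part of this eigenspace that is fixed by the permutations of the factors $C$.

Let $U$ be the quotient of $Y^\circ$ by the covering groups and these permutations. In each case we shall factor the quotient map as $Y^\circ\to\tilde U\to U$. Here the first map is finite, surjective and invariant under the permutations, and the second is an abelian \'etale cover of a smooth variety, through whose Galois group $\theta$ factors. Let $\LL$ be the rank one sheaf on $U$ whose cohomology is the $\theta^{-1}$-eigenspace of the cohomology of $\tilde U$. We shall also find a smooth connected closed subvariety $Z\subset U$ of dimension $d$, over which $\tilde U$ splits, such that
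\begin{equation}\label{restrict}
H^{2d}_c(U,\LL)\to H^{2d}_c(Z,\LL)\cong\Omega\quad\text{is nonzero.}
\end{equation}

This suffices. By Poincar\'e duality, the class of a lift of $Z$ to $\tilde U$ then has a nonzero $\theta$-component. Its pull-back to $Y^\circ$ is nonzero, algebraic and symmetric. Taking closures of cycles in $Y$ and projecting to the $\theta$-eigenspace, we obtain an algebraic generator of our line.

We use two standard facts. A nontrivial Kummer sheaf on $\Gm$ has no cohomology with compact supports, and neither has the Artin--Schreier sheaf of a nonzero linear form on a vector space.

(i) Write $g/f=c+\sum_{a\in\R}c_a/(x-a)$; all $c_a$ are nonzero. The variety $U$ is the $2m$th symmetric power of $\P^1\setminus\R$. Its points are the polynomials $h$ of degree at most $2n-2$ with no root in $\R$, up to scaling. The function $z=\sum y_i$ on $Y^\circ$ defines the cover
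$$\tilde U:\quad z^p-z=\sum_i\frac{g(x_i)}{f(x_i)}=\mathrm{const}-\sum_a c_a\frac{h'(a)}{h(a)} .$$
Expand
$$\frac{h}{f^2}=\sum_a\left(\frac{u_a}{(x-a)^2}+\frac{v_a}{x-a}\right).$$
In these homogeneous coordinates $U$ is given by $u_a\ne0$ and $\sum v_a=0$. The function $h'(a)/h(a)-v_a/u_a$ is constant. So $\LL$ is an Artin--Schreier sheaf for the function $\sum c_av_a/u_a$.

The projection to $(u_a)$ makes $U$ a vector bundle of rank $m$ over a torus, and our function is linear on each fibre. It vanishes on a fibre exactly when $c_a/u_a$ does not depend on $a$. There is one such fibre; call it $Z$. Then $H^*_c(U\setminus Z,\LL)=0$, which gives \eqref{restrict}.

(ii) We may assume that $f$ is monic. Index the first $n$ factors $D$ by $a\in\R$ and the last by $0$. A point of $U$ consists of nonzero numbers $u_a,u_0$ and a monic polynomial $h=\prod(x-x_i)$ of degree $n-1$ with no root in $\R$. The functions
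$$z=z_0^n\prod_iy_i\Big/\prod_az_a,\qquad w=w_0+\sum_aw_a$$
define a cover $\tilde U$ with group $\mu_p\times\F_\ell$. Put
$$v_a=-u_0h(a)/f'(a),\qquad t_a=u_a/v_a .$$
Lagrange interpolation gives $\sum v_a=-u_0$. These coordinates identify $U$ with the open subset of $U'=\A^n\times\Gm^n$ where all $v_a$ and their sum are nonzero. Since $\prod f(x_i)=\pm\prod h(a)$, the equations of $\tilde U$ become
$$z^p=\mathrm{const}\Big/\prod_at_a,\qquad w^\ell-w=\sum_a(t_a-1)v_a .$$
So the cover and the sheaf $\LL$ extend to $U'$. Let $Z'\cong\A^n$ be the locus where all $t_a=1$, and put $Z=Z'\cap U$. The cover splits over $Z'$. Projecting to $\Gm^n$, we see that $H^*_c(U',\LL)\cong H^*_c(Z',\LL)$.

We claim that $H^*_c(U'\setminus U,\LL)=0$. Stratify $U'\setminus U$ according to which $v_a$ vanish. On a stratum where $v_a=0$, the coordinate $t_a$ gives a factor $\Gm$ carrying a nontrivial Kummer sheaf. On the remaining stratum all $v_a$ are nonzero and $\sum v_a=0$. In the coordinates $(v_a,u_a)$ the equations there read $z^p=\mathrm{const}\prod(v_a/u_a)$ and $w^\ell-w=\sum u_a$. Scaling of $(v_a)$ gives a factor $\Gm$ carrying the Kummer sheaf of $\chi^{\pm n}$, which is nontrivial because $p\nmid n$. The claim follows from the K\"unneth formula.

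Thus $H^{2n}_c(U,\LL)\cong H^{2n}_c(U',\LL)$. Since also $H_c^{2n}(Z)\cong H_c^{2n}(Z')$, we obtain \eqref{restrict}.
\end{proof}

\section{Gauss sums and twists}

In this section $\ell\ne p$, and $e$ is the order of $\ell$ in $\F_p^*$. For $t\in\F_p^*$ put
$$s(t)=\sum_{i=0}^{e-1}\left\{\frac{t\ell^i}{p}\right\},\qquad R(t)=ns(t)-s(nt),$$
where braces denote the fractional part. Note that $s(t)+s(-t)=e$.

Frobenius of $\F_q$ acts on $G_{\chi,\psi}$ by a Gauss sum $\gamma(\chi)$, which does not depend on $\psi$ up to a root of unity. Fix $\chi$. By Stickelberger's theorem (\cite{Wash}, \S6.2), for each $\ell$-adic valuation $v$ of $\bar\Q$ with $v(q)=e$ there is $t\in\F_p^*$ such that
$$v(\gamma(\chi^j))=s(tj)\quad\text{for all }j\in\F_p^*,$$
and every $t$ arises in this way. Let us write $L\sim L'$ if two Galois lines are isomorphic over a finite extension of $K$. Theorem \ref{det}(ii) gives
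\begin{equation}\label{detgauss}
\det V_\chi\sim G_{\chi,\psi}^{\otimes n}\otimes G_{\chi^n,\psi}^{\otimes(-1)},
\end{equation}
and the Frobenius eigenvalue on the right has valuation $R(t)$.

\begin{lem}\label{pairs}
Let $L_1,\dots,L_{2i}$ be lines of the form $G_{\chi^j,\psi}$ such that $L_1\otimes\cdots\otimes L_{2i}\sim\Omega(-i)$. Then they can be arranged in pairs $L,L'$ with $L\otimes L'\sim\Omega(-1)$.
\end{lem}

\begin{proof}
If $e$ is even then $-1$ is a power of $\ell$, so $s=e/2$ and any arrangement will do. Let $e$ be odd and let $j_1,\dots,j_{2i}$ be the exponents. Then $\sum_b(s(tj_b)-e/2)=0$ for all $t$. The Fourier coefficient of $s$ at an odd character $\eta$ of $\F_p^*/\langle\ell\rangle$ is a nonzero multiple of the Bernoulli number $B_{1,\eta}$, which does not vanish (\cite{Wash}, Ch. 4). Hence $\sum_b\eta(j_b)=0$ for all such $\eta$. This means that opposite cosets of $\langle\ell\rangle$ contain equally many $j_b$. Pair them accordingly and apply Kronecker's theorem.
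\end{proof}

\begin{lem}\label{integral}
Let $C,C'$ be cyclic covers attached to polynomials of the same degree $n$, and let $a\in\F_p^*$. Suppose that $V_\chi(C)$ and $V_{\chi^a}(C')$ are irreducible and isomorphic as representations of the geometric Galois group. Then
$$R(at)\equiv R(t)\pmod m\quad\text{for all }t\in\F_p^*.$$
\end{lem}

\begin{proof}
The geometric invariants in $\mathrm{Hom}(V_\chi(C),V_{\chi^a}(C'))$ form a line. Let $\alpha$ be the eigenvalue of Frobenius of $\F_q$ on it. Taking determinants and using \eqref{detgauss}, we get
$$m\,v(\alpha)=R(at)-R(t).$$
So we have to prove that $v(\alpha)$ is an integer.

For a pure lisse sheaf or a pure overconvergent $F$-isocrystal on $X$, the Frobenius eigenvalues on $H^0$ can be read from the poles of highest weight of the $L$-function of the dual object. This follows from Poincar\'e duality and the bounds on weights in \cite{Weil2}, \cite{KedWeil}. In particular $\alpha\in\Q(\zeta)$.

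Let $K_0$ be the fraction field of the ring of Witt vectors of $\F_q$, and write $q=\ell^d$; then $e\mid d$. Let $\Q(\zeta)$ act on the two Dieudonn\'e isocrystals according to $\chi$ and $\chi^a$. Let $N$ be the $K_0$-space of $\Q(\zeta)$-linear horizontal maps between the underlying overconvergent isocrystals. It is the sum of components $N_\tau$, indexed by the embeddings $\tau:\Q(\zeta)\to K_0$. By the previous paragraph each $N_\tau$ is a line, on which the $d$th power of the semilinear Frobenius $F$ acts by $\tau(\alpha)$. Already $F^e$ preserves $N_\tau$, and it multiplies a basis vector by an element of $K_0$. Hence $\mathrm{ord}_\ell\,\tau(\alpha)$ is a multiple of $d/e$, which says that $v(\alpha)\in\Z$.
\end{proof}

\begin{thm}\label{odd}
Suppose that $e=1$, or that $e$ is odd, $n\ge p-1$ and $n$ has even order in $\F_p^*$.
\begin{enumerate}
\item[(i)] In the situation of Lemma \ref{integral} we have $R(at)=R(t)$ for all $t$, and $a\ne-1$.
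\item[(ii)] If the Galois group of $f$ contains $\An$, then $V_\chi(C)$ is classical.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $e=1$. For $1\le t\le p-1$ the function $R(t)=[nt/p]$ is nondecreasing, and $R(t)+R(p-t)=m$. Its least positive value $i$ satisfies $i<1+n/3\le m/2$. So $I=\{t: R(t)=i\}$ is an interval of integers contained in $(0,p/2)$. Since $R$ takes values in $[0,m]$, Lemma \ref{integral} shows that $I$ is stable under multiplication by $a$ modulo $p$. The sum of its elements is $\#I\cdot(\min I+\max I)/2$, which is prime to $p$. Hence $a=1$.

Let $e>1$. Then $s$ takes integer values between $1$ and $e-1$, and $2e\le p-1$. Put $E(t)=s(at)-s(t)$. We have
$$R(at)-R(t)=nE(t)-E(nt)\equiv E(t)-E(nt)\pmod m ,$$
and $|E(t)-E(nt)|\le 2e-4\le p-5<m$. So $E(nt)=E(t)$. But $-1$ is a power of $n$ in $\F_p^*$, and $E$ is an odd function. Hence $E=0$. If $a$ were $-1$, this would give $e=2s(t)$, whereas $e$ is odd.

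(ii) Suppose that $V_\chi$ is scalar, and take $r=p$. By (B), the geometric Galois group has finite image in $\GL(T)$. By Theorem \ref{lift}(ii) there is a finite extension of $K$ over which $V_\chi$ is geometrically irreducible and self-dual, hence geometrically isomorphic to $V_{\bar\chi}$. This contradicts (i) with $a=-1$. Now apply Theorem \ref{list}(i).
\end{proof}

\section{Jacobians and Tate classes}

Consider a finite set of curves over $K$. Enlarge $K$ so that the Zariski closures of $\Gal(K)$ and of the geometric Galois group, acting on the sum of their first cohomology groups, are connected. Call the first one $G$; by (B) the second is $G^{\der}$. The character group of $G$ has no torsion, so the relation $\sim$ between characters of $G$ is equality.

By a {\sl piece} we mean an irreducible $G$-submodule $W$ of $H^1$ of one of the curves. Each piece $W$ is in duality, under the cup product, with some piece $W^*$. A line in a tensor product of $2i$ pieces is a {\sl Tate line} if it is isomorphic to $\Omega(-i)$.

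\begin{thm}\label{criterion}
Assume the following.
\begin{enumerate}
\item[(1)] Each piece has dimension $1$ or is classical.
\item[(2)] Two classical pieces that are isomorphic under $G^{\der}$ have isomorphic determinants.
\item[(3)] For each classical piece $W$ there is a tensor product $L_W$ of one-dimensional pieces, possibly empty, such that $\det W\otimes L_W$ is algebraic.
\item[(4)] Each Tate line that is a tensor product of one-dimensional pieces is algebraic.
\end{enumerate}
Then every Tate line in a tensor product of pieces is algebraic.
\end{thm}

\begin{proof}
If two classical pieces are isomorphic under $G^{\der}$, then they differ by a character of $G$. By (2) a power of this character is trivial, so the pieces are isomorphic under $G$.

Exactly one simple factor of $G^{\der}$ acts nontrivially on a given classical piece. Two classical representations of the same simple Lie algebra are isomorphic or dual to each other, because their dimensions are $2$ or at least $9$. So the pieces belonging to one simple factor are all isomorphic to $W$ or $W^*$ for a single $W$, and $W\cong W^*$ if this factor is orthogonal or symplectic. By (A), isomorphisms between pieces are induced by algebraic correspondences. We may therefore assume that our tensor product involves only one piece from each isomorphism class.

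Apply the first fundamental theorem of invariant theory for $\SL$, $\SO$ and $\Sp$ \cite{Weyl} to each simple factor. It shows that the $G^{\der}$-invariants in our tensor product are spanned by lines that are, up to the order of the factors, tensor products of
\begin{itemize}
\item Tate lines in products of two pieces,
\item determinants of classical pieces,
\item one-dimensional pieces.
\end{itemize}
Each of these spanning lines is $G$-stable. So the Tate classes are spanned by those of them that are Tate lines. Factors of the first kind are algebraic by (A). It remains to treat a Tate line $\Lambda\otimes L$, where $\Lambda$ is a product of determinants and $L$ is a product of one-dimensional pieces.

By (3) there is a product $L'$ of one-dimensional pieces such that $\Lambda\otimes L'$ is algebraic. Then $L'^*\otimes L$ is a Tate line, and it is algebraic by (4). Hence $\Lambda\otimes L'\otimes L'^*\otimes L$ is algebraic. Contraction of $L'$ with $L'^*$ is given by restricting to diagonals and pushing forward, so it preserves algebraic classes. Thus $\Lambda\otimes L$ is algebraic.
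\end{proof}

{\bf Proof of Theorem \ref{main}.}
The Tate conjecture over a finite extension of $K$ implies it over $K$. It also descends along surjective generically finite morphisms, and a jacobian is the image of a power of the curve under such a morphism. By the K\"unneth formula it is therefore enough to verify the hypotheses of Theorem \ref{criterion} for the curves $C_i$, together with $D$ if $\ell\ne p$.

Suppose that $\ell\ne p$ and $p\mid n_i$. As in \cite{Z1}, \S3, adjoin a root of $f_i$ and move it to infinity. This presents $C_i$ as a cover attached to a polynomial of degree $n_i-1$ whose Galois group contains $\A_{n_i-1}$. Theorems \ref{list}, \ref{det} and \ref{odd}(ii) are applied to one curve at a time, and their conclusions survive finite extensions of $K$. So we may assume that $n_i\ge10$ and $p\nmid n_i$ for all $i$. Under (d), each $n_i$ is now at least $p-1$ and has even order in $\F_p^*$.

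Condition (1) follows from Theorem \ref{list}. For the others we distinguish three cases.

{\sl The case $\ell=p$.} There are no one-dimensional pieces, so (4) is empty. If a piece is isomorphic to some $V_\chi(C_i)$, then its determinant is algebraic by Theorem \ref{det}(i) and (A). If $V_\chi(C_i)\cong W^m$ with $\dim W=2$, then $(\det W)^{\otimes m}\cong\Omega(-m)$ by the same theorem. So $\det W$ is a Tate line of degree $2$, and it is algebraic by (A). Thus all determinants are algebraic, which gives (2) and (3).

{\sl The case of even $e$.} Here $s=e/2$, so every line $G_{\chi,\psi}$ has square $\Omega(-1)$. By \eqref{detgauss}, every $\det V_\chi(C_i)$ has square $\Omega(-\dim V_\chi(C_i))$. This gives (2). It also shows that the pieces of a scalar $V_\chi(C_i)$ have square $\Omega(-1)$. So all one-dimensional pieces are isomorphic, and the product of any two is algebraic by (A). This gives (4). Condition (3) follows from Theorem \ref{det}(ii).

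{\sl The case of odd $e$.} Now (c) or (d) holds, and Theorem \ref{odd} applies. All $V_\chi(C_i)$ are classical, so each one-dimensional piece is isomorphic to some $G_{\chi,\psi}$. Condition (4) follows from Lemma \ref{pairs} and (A), and (3) from Theorem \ref{det}(ii). If $V_\chi(C_i)$ and $V_{\chi^a}(C_j)$ are isomorphic under $G^{\der}$, then $n_i=n_j$, and $R(at)=R(t)$ for all $t$ by Theorem \ref{odd}(i). By \eqref{detgauss} and Kronecker's theorem their determinants are isomorphic. This gives (2).

Theorem \ref{main} is proved, and Corollary \ref{fermat} follows from its cases (b) and (c). \qed

\begin{rem}\label{exoticproof}
Let us justify the last assertion of Example \ref{exotic}. There $e=2$ and $m$ is even, so $\wedge^mV_\chi\subset H^m(J)$ is a Tate line by \eqref{detgauss}. Near a critical value of $x^n-x$ the family has the local form $y^3=x^2-t$. So the geometric Galois group contains an element that acts on $V_\chi$ as a pseudo-reflection of order $6$. Its square is not a scalar and acts trivially on the roots, so $V_\chi$ is not scalar, by (B) and Theorem \ref{lift}(ii). Such a pseudo-reflection normalizes neither $\SO(V_\chi)$ nor $\Sp(V_\chi)$. Hence the derived monodromy group is $\SL(V_\chi)$, and all divisor classes on $J$ lie in $V_\chi\otimes V_{\bar\chi}$. The algebra that they generate meets $\wedge^mV_\chi$ only in $0$.
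\end{rem}

\end{document}
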